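\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bu}{\pmb u}
\newcommand{\bU}{\pmb U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Stability and Hopf bifurcation at every Lewis number]{Stability threshold and Hopf bifurcation at every Lewis number in a combustion model with free interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free interface problem; traveling waves; stability; subcritical and supercritical Hopf bifurcation; combustion}
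\subjclass[2020]{Primary 35R35; Secondary 35B32, 35B35, 35K57, 80A25}

\begin{abstract}
We determine the one-dimensional stability diagram of the traveling wave in the thermo-diffusive combustion model with ignition temperature $\Theta_i$ and first-order reaction. If $\Le\le1$, the wave is always stable. For every $\Le>1$, the parameter $m=\Theta_i/(1-\Theta_i)$ has exactly one critical value $m^c$: the wave is stable below it, unstable above it, and a Hopf bifurcation occurs at $m^c$. Brauner, Lorenzi and Zhang had obtained the bifurcation for sufficiently large $\Le$. We also give a closed formula for the coefficient which decides its direction. The bifurcation is subcritical, with unstable pulsating waves, when $\Le$ is large. It is supercritical, with stable pulsating waves, when $\Le$ is close to $1$, and it is degenerate for only finitely many Lewis numbers.
\end{abstract}
\maketitle

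\section{Introduction}

We study the onset of pulsations in the thermo-diffusive model of premixed flames with stepwise kinetics and first-order reaction (see \cite{BGKS}). The temperature $\Theta$ and the concentration $\Phi$ of the deficient reactant solve
\begin{equation}\label{model}
\Theta_t=\Theta_{xx}+A\Phi\,\mathbf 1_{\{\Theta\ge\Theta_i\}},\qquad
\Phi_t=\Le^{-1}\Phi_{xx}-A\Phi\,\mathbf 1_{\{\Theta\ge\Theta_i\}},\qquad x\in\R,
\end{equation}
with $(\Theta,\Phi)\to(1,0)$ as $x\to-\infty$ and $(\Theta,\Phi)\to(0,1)$ as $x\to+\infty$. Here $\Le>0$ is the Lewis number, $\Theta_i\in(0,1)$ is the ignition temperature and $A>0$. The reaction takes place to the left of a free interface $x=g(t)$, on which $\Theta=\Theta_i$ and across which $\Theta,\Phi,\Theta_x,\Phi_x$ are continuous. Throughout the paper,
\[
\ep=\frac1\Le,\qquad \delta=1-\ep,\qquad m=\frac{\Theta_i}{1-\Theta_i},\qquad M=1+m .
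\]
The traveling wave $\bU=(\Theta^0,\Phi^0)$ has speed $V=V(m)=\sqrt{A/(m+\ep m^2)}$ and profile
\[
\bU(\xi)=\Big(1-\frac{e^{mV\xi}}{1+m},\ \frac{e^{mV\xi}}{1+\ep m}\Big)\quad(\xi<0),\qquad
\bU(\xi)=\Big(\Theta_ie^{-V\xi},\ 1-\frac{\ep m\,e^{-V\xi/\ep}}{1+\ep m}\Big)\quad(\xi>0).
\]
A parabolic rescaling of $(t,x)$ changes $A$ at will. When working near a value $m_0$ of $m$, we fix $A=m_0+\ep m_0^2$, so that $V(m_0)=1$.

The closest earlier work is that of Brauner, Lorenzi and Zhang \cite{BLZ}. For fixed $m$ and $\ep$ smaller than an unspecified $\ep_0(m)$, they showed that $\bU$ is stable if $2<m<6$ and unstable if $m>6$. Their main theorem gives, for $\ep$ small enough, a Hopf bifurcation at a value $m^c(\ep)$ close to $6$. It does not give the direction of the bifurcation or the stability of the periodic solutions. The value $6$ is the threshold of the gasless problem $\ep=0$, computed by Glazyrin and Sasorov \cite{GS}. Pulsating instabilities at finite $\Le>1$ were found in the normal-mode analysis of Brailovsky, Gordon, Kagan and Sivashinsky \cite{BGKS}. Kowalczyk, Perthame and Vauchelet \cite{KPV} obtained one-dimensional linear stability for small $\Le$, and observed instability numerically for some $\Le>1$. For thin flames with Arrhenius kinetics, formal expansions predict a supercritical bifurcation, both in the gasless case \cite{MS} and for $\Le$ close to $1$ \cite{MO}.

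Our purpose is to remove the restrictions on the parameters and to find out which way the branch goes. We prove the following.
\begin{enumerate}
\item For $\Le\le1$ the wave is stable for all $m>0$. For every $\Le>1$ there is a number $m^c(\ep)$ such that the wave is stable for $0<m<m^c(\ep)$ and unstable for $m>m^c(\ep)$ (Theorem \ref{thm-stab}).
\item The function $m^c$ is analytic and not monotone. Indeed, $m^c(\ep)=6-42\ep+O(\ep^2)$ as $\ep\to0$, and $(1-\ep)m^c(\ep)\to2+2\sqrt3$ as $\ep\to1$ (Proposition \ref{prop-curve}).
\item For every $\Le>1$, pulsating waves bifurcate at $m^c(\ep)$. On average they are slower than the traveling wave (Theorems \ref{thm-hopf} and \ref{thm-mu}).
\item These waves are subcritical and unstable for large $\Le$, that is, in the regime of \cite{BLZ}. They are supercritical and stable for $\Le$ close to $1$. For all but finitely many $\Le>1$ one of these two alternatives holds, and an explicit formula tells which (Theorem \ref{thm-dir}).
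\end{enumerate}
Subcriticality agrees with the gasless simulations of \cite{GS}, where the front breaks down just above the threshold instead of oscillating gently. We do not prove that the direction changes only once; see Remark \ref{rem-open}.

Sections \ref{sec-lin} and \ref{sec-nonlin} set up the evolution problem. As in \cite{BHL,BLZ}, we fix the interface and eliminate its velocity, and we use exponential weights as in \cite{Sat}. Unlike \cite{BLZ}, we work in a weighted $H^1$ space, where the problem is semilinear. Section \ref{sec-stab} treats the dispersion relation. The key point is Lemma \ref{lem-trans}: a comparison of arguments shows that \emph{any} purely imaginary root moves to the right as $m$ increases, and there is no need to locate the root. Section \ref{sec-hopf} deals with the bifurcation. Two appendices contain computations.

\section{The linearized operator}\label{sec-lin}

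\subsection{The system with fixed interface}
Put $\xi=x-g(t)$ and $\bu=(u_1,u_2)=(\Theta,\Phi)-\bU(\xi)$. Primes denote $\xi$-derivatives, and $\chi$ is the characteristic function of $(-\infty,0)$. The free interface problem becomes
\begin{equation}\label{fixed}
\bu_t=L_0\bu+(\dot g-V)(\bU'+\bu'),\qquad u_1(t,0)=0,
\end{equation}
where $\bu$ and $\bu'$ are continuous at $0$ and
\[
L_0\bu=\big(u_1''+Vu_1'+A\chi u_2,\ \ \ep u_2''+Vu_2'-A\chi u_2\big).
\]
Fix any $\eta\in(0,\min\{1,\Le\})$, and let $H^j_\eta$ be the space of pairs $\bu$ with $e^{\eta\xi}\bu\in H^j(\R)^2$. We set
\[
\cX=\{\bu\in H^1_\eta:u_1(0)=0\},\qquad
\mathcal D=\{\bu\in H^2_\eta:L_0\bu\in H^1_\eta\},\qquad
\Gamma\bu=(L_0\bu)_1(0).
\]
The space $\mathcal D$ carries the graph norm. Since $A$ is fixed, it does not depend on $m$. The first component of \eqref{fixed} at $\xi=0$ gives the second-order Stefan condition
\begin{equation}\label{stefan}
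\dot g-V=\frac{\Gamma\bu}{V\Theta_i-u_1'(0)} .
\end{equation}
Therefore, the linearization of \eqref{fixed} at zero is
\[
L\bu=L_0\bu+\frac{\Gamma\bu}{V\Theta_i}\,\bU',\qquad D(L)=\mathcal D\cap\cX .
\]

\subsection{Analysis of the operator $L$}
In this subsection $V=1$. Let $\Pi=\{\lambda\in\C:\Re\lambda\ge0,\ \lambda\ne0\}$. With principal square roots, define
\begin{equation}\label{notation}
\begin{gathered}
s_0=1+2\ep m,\qquad q=\sqrt{1+4\lambda},\qquad r=\sqrt{1+4\ep\lambda},\qquad s=\sqrt{s_0^2+4\ep\lambda},\\
k=\frac{2\lambda}{1+q},\qquad p=1+k,\qquad a=\frac{2\lambda}{1+r},\qquad c=\frac{2\lambda}{s_0+s},\qquad b=m+c .
\end{gathered}
\end{equation}
Then $q=1+2k$, $r=1+2\ep a$, $s=s_0+2\ep c$, and
\begin{equation}\label{char}
k^2+k=p^2-p=\ep a^2+a=\ep c^2+s_0c=\lambda,\qquad \ep b^2+b=\lambda+A .
\end{equation}
The numbers $k,a,c$ have positive real part for $\lambda\in\Pi$. Finally, set
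\[
R(\lambda)=\frac{M(a+p)}{q(b+p)} .
\]

\begin{theorem}\label{thm-L}
The operator $L$ is sectorial in $\cX$, and $0$ is in its resolvent set. A point $\lambda\in\Pi$ is in the spectrum if and only if $R(\lambda)=1$. In this case $\lambda$ is an isolated eigenvalue, its eigenspace is spanned by a function $\pmb y$ with $\Gamma\pmb y\neq0$, and it is algebraically simple if $R'(\lambda)\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1.} After conjugation by $e^{\eta\xi}$, the operator $L_0$ is a lower-order perturbation of $\operatorname{diag}(1,\ep)\partial_\xi^2$. Hence it is sectorial in $H^0_\eta$, with domain $H^2_\eta$. It is triangular, and the numerical ranges of its diagonal entries lie in $\{\Re\lambda\le-\nu_0\}$, where $\nu_0=\eta\min\{1-\eta,1-\ep\eta\}>0$. So its spectrum lies in that half-plane. By interpolation, both properties pass to the part of $L_0$ in $H^1_\eta$, whose domain is $\mathcal D$.

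Taking the $H^0_\eta$ scalar product of $L_0\bu$ with $\bu''$ and integrating by parts, we get the first of the inequalities
\begin{equation}\label{interp}
\|\bu\|_{H^2_\eta}\le C\|\bu\|_{H^1_\eta}^{1/2}\|\bu\|_{\mathcal D}^{1/2},\qquad
|\Gamma\bu|\le C\|\bu\|_{H^1_\eta}^{1/4}\|\bu\|_{\mathcal D}^{3/4}.
\end{equation}
The second follows from it, because $|\Gamma\bu|^2\le C\|L_0\bu\|_{H^0_\eta}\|L_0\bu\|_{H^1_\eta}$. Thus $\bu\mapsto\Theta_i^{-1}(\Gamma\bu)\bU'$ has relative bound zero, and its sum with $L_0$ is sectorial in $H^1_\eta$. The range of this sum lies in $\cX$, so its resolvent preserves $\cX$. Hence $L$ is sectorial.

\emph{Step 2.} Let $\Re\lambda>-\nu_0$. Put $\pmb y=(\lambda-L_0)^{-1}\bU'$ and $E(\lambda)=y_1(0)$. For $\pmb f\in\cX$ and $\bu\in D(L)$, the equation $(\lambda-L)\bu=\pmb f$ holds if and only if $(\lambda-L_0)\bu=\pmb f+\beta\bU'$ for some $\beta\in\C$. Indeed, evaluation at $0$ forces $\beta=\Gamma\bu/\Theta_i$. Consequently, if $E(\lambda)\ne0$,
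\[
(\lambda-L)^{-1}\pmb f=(\lambda-L_0)^{-1}\pmb f-\frac{((\lambda-L_0)^{-1}\pmb f)_1(0)}{E(\lambda)}\,\pmb y .
\]
If $E(\lambda)=0$, then $\pmb y$ spans the kernel of $\lambda-L$ and $\Gamma\pmb y=\Theta_i$. A simple zero of $E$ is a simple pole of the resolvent, hence an algebraically simple eigenvalue.

\emph{Step 3.} We compute $E$ on $\Pi$. Since $A\Phi^0(0)=m$, differentiation of the equation for $\bU$ gives $L_0\bU'=m(1,-1)\delta_0$, where $\delta_0$ is the Dirac mass. So $\lambda\pmb y=\bU'+m\pmb v$, where $(\lambda-L_0)\pmb v=(1,-1)\delta_0$. The function $v_2$ is a multiple of $e^{b\xi}$ for $\xi<0$ and of $e^{-(\Le+a)\xi}$ for $\xi>0$. The jump of $v_2'$ and \eqref{char} give
\[
v_2(0)=-\frac1{1+\ep(a+b)}=-\frac{b-a}{A},\qquad
v_1(0)=\frac1q\Big(1+A\int_{-\infty}^0e^{p\xi}v_2\,d\xi\Big)=\frac{a+p}{q(b+p)} .
\]
Hence $\lambda E(\lambda)=\Theta_i(R(\lambda)-1)$. Moreover,
\begin{equation}\label{R-1}
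\frac1R-1=\frac{q(k+c)-M(a-k)}{M(a+p)} .
\end{equation}
The numerator is $(1+s_0^{-1})\lambda+O(\lambda^2)$ as $\lambda\to0$. Thus $E(0)\ne0$, and the zeros of the holomorphic function $E$ are isolated.
\end{proof}

\begin{remark}
The dispersion function of \cite{BLZ} equals $M^{-1}(\Le+a+b)\,q\,(b+p)(1-R)$. It has the same zeros in $\Pi$ as $R-1$, so the critical value found below extends the one in \cite{BLZ}.
\end{remark}

\section{The nonlinear problem}\label{sec-nonlin}

By \eqref{stefan}, for small $\bu$ and $m$ near $m_0$, problem \eqref{fixed} is equivalent to
\begin{equation}\label{NL}
\bu_t=F(\bu;m):=L_0\bu+\frac{\Gamma\bu}{V\Theta_i-u_1'(0)}(\bU'+\bu')
\end{equation}
in $\cX$. Let $L$ be the linearization at $m_0$, and let $\cY$ be its fractional power space of exponent $7/8$. By \eqref{interp}, $\cY$ embeds in $H^2_\eta$ and $\Gamma$ extends continuously to $\cY$. The map $m\mapsto\bU'\in H^1_\eta$ is smooth. Therefore $F(\bu;m)-L\bu$ is a $C^\infty$ map from a neighborhood of $(0,m_0)$ in $\cY\times\R$ into $\cX$, and it vanishes for $\bu=0$. In other words, \eqref{NL} is a semilinear parabolic equation. We shall use three classical results on such equations.

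\smallskip
\noindent\textbf{(S)} \emph{Linearized stability} \cite[Theorems 5.1.1 and 5.1.3]{Henry}. If the spectrum of $L$ lies in $\{\Re\lambda<0\}$, then solutions with small data in $\cY$ are global and satisfy $\|\bu(t)\|_\cY\le Ce^{-\nu t}\|\bu(0)\|_\cY$ for some $\nu>0$. If the part of the spectrum in $\{\Re\lambda>0\}$ is finite and nonempty, then $0$ is unstable in $\cY$.

\smallskip
\noindent\textbf{(H)} \emph{Hopf bifurcation} \cite[Theorem 9.3.3 and its proof]{Lun}. Suppose that the spectrum of $L$ in $\{\Re\lambda\ge0\}$ consists of two simple isolated eigenvalues $\pm i\omega_0\neq0$, and that their continuations have real part with positive $m$-derivative at $m_0$. Then there is a smooth curve $\sigma\mapsto(\widetilde m,\widetilde\omega,\widetilde\bu)$, equal to $(m_0,\omega_0,0)$ at $\sigma=0$, such that $\widetilde\bu$ is a $2\pi/\widetilde\omega$-periodic solution for $m=\widetilde m$. As a function of $\tau=\widetilde\omega t$, it depends smoothly on $\sigma$ in $C^{1+\alpha}(\R;\cX)\cap C^\alpha(\R;D(L))$, where $\alpha\in(0,1)$ is fixed. Its $\sigma$-derivative at $0$ is a nonzero periodic solution of the linearized equation. Every nonzero periodic solution which is small in this norm, with parameter and frequency close to $(m_0,\omega_0)$, is a time translate of a member of the curve.

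\smallskip
\noindent\textbf{(E)} \emph{Exchange of stability} \cite[Sections 6.2 and 6.4]{Henry}. In the situation of (H), suppose that $\widetilde m=m_0+\mu\sigma^2+O(\sigma^3)$. Then, for small $\sigma\ne0$, the periodic orbit is orbitally asymptotically stable in $\cY$ if $\mu>0$, and unstable if $\mu<0$. This is the planar Hopf theorem on the attracting center manifold.

\section{Stability of the traveling wave solution}\label{sec-stab}

\subsection{Global analysis of the dispersion relation}
Put $B=1+\ep(a+k)$. By \eqref{char}, $(a-k)B=\delta k^2$. Hence \eqref{R-1} shows that, on $\Pi$, the equation $R=1$ is equivalent to
\begin{equation}\label{G}
G(\lambda):=\frac qk\,B\,(1+v)=\delta M,\qquad\text{where}\quad v=\frac ck=\frac{1+q}{s_0+s}.
\end{equation}
From now on, a \emph{root} is a solution of \eqref{G} in $\Pi$.

\begin{proposition}\label{prop-roots}
If $\ep\ge1$, there are no roots for any $m>0$. If $0<\ep<1$, there are positive numbers $m^c(\ep)$ and $\omega^c(\ep)$ with the following properties.
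\begin{enumerate}
\item[(i)] For $0<m<m^c$ there are no roots.
\item[(ii)] For $m=m^c$ the only roots are $\pm i\omega^c$. They are simple and cross the imaginary axis with $\Re(d\lambda/dm)>0$.
\item[(iii)] For $m>m^c$ there are exactly two roots, counted with multiplicity. Both have positive real part.
\end{enumerate}
Moreover, $2<(1-\ep)(1+m^c(\ep))<9$.
\end{proposition}

The proof requires the derivatives of $G$. Set
\[
X=\frac1q,\qquad Y=\frac1r,\qquad Z=\frac{s_0}s,\qquad w=\frac{v}{1+v}=\frac c{k+c},\qquad W=wZ,\qquad \kappa=\frac{2\ep M}{s_0}.
\]
For $0<\ep<1$ we have $G=\delta q(k+c)/(a-k)$ and $a-k=2\lambda(q-r)/((1+q)(1+r))$. The operator $2\lambda\partial_\lambda\log$ sends $q$, $k$, $c$, $a-k$ respectively to
\[
1-X^2,\qquad 1+X,\qquad 1+Z,\qquad (1+X)(1+Y).
\]
Also $\partial_mc=-2\ep c/s$. It follows that
\begin{equation}\label{PQ}
\begin{aligned}
P&:=2\lambda\,\partial_\lambda\log G=1-Y+W-(X^2+XY+wX),\\
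Q&:=-M\,\partial_m\log(G/M)=1+\kappa W .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-trans}
Let $0<\ep<1$ and $m>0$. If $\lambda=i\omega$ is a root with $\omega>0$, then $\Im(P\overline Q)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We collect some facts about arguments. Let $\theta,\varphi,\psi$ be the arguments of $q,r,s$. Then
\[
0<\psi<\varphi<\theta<\pi/4,\qquad |s|>|r| .
\]
For $z=\sqrt{1+ix}$ with $x>0$, both $\arg z$ and $\arg(1+z)$ increase with $x$. For the latter, note that $2x\,\partial_x\log(1+z)=1-1/z$. Hence $\arg(1-1/z)=\pi/2-\arg z-\arg(1+z)$ is positive and decreasing. We deduce that
\begin{equation}\label{args}
0<\arg w<\arg v<\arg p<\theta,\qquad -\psi<\arg W<\arg v,\qquad 0<\arg k<\arg a<\pi/2 .
\end{equation}
Moreover $|W|<|w|<\min\{1,|v|\}$. Since $q/k=2/(1-X)$ and $G>0$ at a root,
\begin{equation}\label{phase}
\arg B+\arg(1+v)=\arg(1-X)<\arg(1-Y)<\pi/2 ,
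\end{equation}
and both terms on the left are positive.

\emph{Step 2.} If $-\pi/2<\arg f<\min\{0,\arg W\}$, then
\begin{equation}\label{basic}
\Im(f\overline Q)=\Im f+\kappa\Im(f\overline W)<\Im f<0 .
\end{equation}
By \eqref{args}, this applies to $f=X^2$, $XY$, $wX$ and $Y$. In view of \eqref{PQ}, it is therefore enough to prove that
\begin{equation}\label{goal}
\Im\big((1-Y+W)\overline Q\big)\ge0 .
\end{equation}

\emph{Step 3.} Suppose that $\Im W<0$. Since $1-\kappa=(1-2\ep)/s_0\le1/s_0$,
\[
\Im\big((1+W)\overline Q\big)=(1-\kappa)\Im W\ge\Im\frac ws\ge-\frac{\sin\psi}{|s|}.
\]
On the other hand, \eqref{basic} gives $\Im(-Y\overline Q)>\sin\varphi/|r|>\sin\psi/|s|$. Adding these inequalities proves \eqref{goal}.

\emph{Step 4.} Suppose that $\Im W\ge0$. Then $\Im(W\overline Q)=\Im W\ge0$ and $0\le\arg Q\le\arg W$. By \eqref{phase}, it suffices to bound $\arg Q$ by $\arg(1+v)$ or by $\arg B$. For $f$ in the open first quadrant,
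\[
\cot\arg(1+f)=\frac1{\Im f}+\cot\arg f .
\]
So $\arg(1+f)$ is increasing in $\Im f$ and in $\arg f$.

If $\ep\le1/2$, then $\kappa\le1$, and $\kappa W$ has smaller modulus and smaller argument than $v$. Hence $\arg Q\le\arg(1+v)$.

If $\ep>1/2$, we use $\Im a=\omega/\Re r>\omega/\Re q=\Im k$. Together with \eqref{args}, this shows that $\ep(a+k)$ has larger imaginary part and larger argument than $k$. Hence $\arg B\ge\arg p>\arg W\ge\arg Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-roots}]
\emph{Step 1.} Let $\lambda\in\Pi$. By conjugation we may assume that $\Im\lambda\ge0$. Since $q/k=2+1/k$,
\[
-\pi/2<\arg(q/k)\le0,\qquad 0\le\arg B<\pi/2,\qquad |\arg v|<\pi/4 .
\]
Also $|q/k|>2$, $|B|>1$ and $|1+v|>1$. Thus $|\arg G|<3\pi/4$ and $|G|>2$. So there are no roots when $\delta M\le2$. This covers the case $\ep\ge1$.

\emph{Step 2.} Fix $\ep\in(0,1)$. On $\Pi$ we have $|q/k|\asymp1+|\lambda|^{-1}$ and $|v|\le2|q|/|r|\le2/\sqrt\ep$. Since $2B=r+\ep q+\delta$, we also have $|B|\asymp1+|\lambda|^{1/2}$. Therefore
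\begin{equation}\label{size}
|G(\lambda)|\asymp|\lambda|^{-1}+|\lambda|^{1/2},
\end{equation}
with constants depending only on $\ep$. For bounded $m$, the roots thus stay in a compact subset of $\Pi$.

Let $n(m)$ be the number of roots with positive real part, counted with multiplicity. It is constant near any $m$ for which no root is imaginary. By Lemma \ref{lem-trans}, an imaginary root $i\omega$, $\omega>0$, is simple, and its continuation satisfies
\[
\frac{d\lambda}{dm}=\frac{2i\omega Q}{MP},\qquad \Re\frac{d\lambda}{dm}=\frac{2\omega\Im(P\overline Q)}{M|P|^2}>0 .
\]
Hence the values of $m$ with imaginary roots form a closed discrete set. Across each of them, $n$ increases by the number of imaginary roots, which is positive and even.

\emph{Step 3.} We show that $n(m)=2$ for large $m$. By \eqref{size}, every root then satisfies $|\lambda|\asymp m^{-1}$ or $|\lambda|\asymp m^2$. As $m\to\infty$,
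\[
\frac{G(\Lambda/m)}M\to\frac1\Lambda,\qquad
\frac{G(m^2\Lambda)}M\to2(\ep+\sqrt\ep)\Big(\sqrt\Lambda+\sqrt{1+\Lambda/\ep}-1\Big),
\]
locally uniformly in $\C\setminus(-\infty,0]$. Each limit is real only on $(0,\infty)$, and maps this half-line onto itself with nonvanishing derivative. So each takes the value $\delta$ exactly once, and simply. The claim follows from Hurwitz's theorem.

Since $n=0$ for small $m$, there is exactly one value $m^c$ with imaginary roots, and it has exactly one pair of them. This proves (i)--(iii).

\emph{Step 4.} Step 1 gives $\delta(1+m^c)>2$. Now let $\delta M=9$, so that $s_0=(1+15\ep+2\ep^2)/\delta\ge1+16\ep$. At $\lambda=2$ we have $k=1$, $a<2$, $\ep a<1$ and $c<2/s_0$. Hence
\[
G(2)<3B(1+2/s_0),\qquad B<\min\{1+3\ep,\,2+\ep\}.
\]
We claim that $2B\le(3-B)s_0$. For $\ep\le1/3$ this follows from $2+6\ep\le(2-3\ep)(1+16\ep)$, and for $\ep\ge1/3$ from $4+2\ep\le1+15\ep$. Thus $G(2)<9$. Since $G(0^+)=+\infty$, there is a root in $(0,2)$, and so $m>m^c$.
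\end{proof}

\subsection{The neutral curve}
\begin{proposition}\label{prop-curve}
The functions $\omega^c(\ep)$ and $\ell(\ep)=(1-\ep)(1+m^c(\ep))$ extend analytically to a neighborhood of $[0,1]$, with
\[
\ell(0)=7,\qquad\omega^c(0)=\sqrt3,\qquad \ell(1)=2+2\sqrt3,\qquad\omega^c(1)=\tfrac14\sqrt{3+2\sqrt3}.
\]
Moreover, $m^c(\ep)=6-42\ep+O(\ep^2)$ as $\ep\to0$.
\end{proposition}

\begin{proof}
The partial derivatives of $\log(G(i\omega)/\delta M)$ in $\omega$ and $m$ are $P/(2\omega)$ and $-Q/M$. By Lemma \ref{lem-trans} they are independent over $\R$. The implicit function theorem and the uniqueness in Proposition \ref{prop-roots} give analyticity in $(0,1)$.

Near the endpoints we solve $G(i\omega)=\ell$ for $(\omega,\ell)$. The function $G$ depends on $m$ only through
\begin{equation}\label{rho}
v=\frac{\rho(1+q)}{1+\sqrt{1+4\ep\rho^2\lambda}},\qquad \rho:=\frac1{s_0}=\frac{\delta}{\delta+2\ep(\ell-\delta)} .
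\end{equation}
So it is analytic in $(\omega,\ell,\ep)$ across $\ep=0$, where $\rho\equiv1$, and across $\ep=1$, where $\rho\equiv0$. At these points the implicit function theorem applies provided that $\Im P\ne0$.

For $\ep=0$ we have $G=2k+5+2/k$. A solution is
\begin{equation}\label{end0}
\ell=7,\qquad \lambda=i\sqrt3,\qquad k=e^{i\pi/3},\qquad P=\tfrac6{49}(1+3\sqrt3\,i).
\end{equation}
For $\ep=1$ we have $G=q^2/k$, and the equation is $2q^2=\ell(q-1)$. A solution is
\begin{equation}\label{end1}
\ell=2+2\sqrt3,\qquad q=\tfrac12\Big(1+\sqrt3+i\sqrt{2\sqrt3}\Big),\qquad \lambda=\tfrac i4\sqrt{3+2\sqrt3},\qquad P=1-X-2X^2 .
\end{equation}
In both cases $\Im P>0$. By uniqueness, the resulting branches coincide with $(\omega^c,\ell)$ inside $(0,1)$.

Finally, at the point \eqref{end0} we have $\partial_\ep c=-\lambda(\lambda+12)$. For fixed $m$ and $\lambda$, this gives
\[
\partial_\ep\log\frac G{\delta M}=1+(\lambda+k)-\frac{\lambda(\lambda+12)}{\lambda+k}=-6 .
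\]
This number is real and $Q=1$. Hence $(\omega^c)'(0)=0$ and $(m^c)'(0)=-6\cdot7$.
\end{proof}

The limit equation $2q^2=\ell(q-1)$ has the same form as the classical dispersion relation of nearly equidiffusional flames; see \cite{MO}.

\subsection{Stability of the traveling wave}
We say that $\bU$ is \emph{stable with asymptotic phase} if, for small data in $\cY$, the solution of \eqref{fixed} satisfies the estimate in (S) and $g(t)-Vt$ has a finite limit. We say that $\bU$ is \emph{unstable} if the null solution of \eqref{NL} is unstable.

\begin{theorem}\label{thm-stab}
\begin{enumerate}
\item[(i)] If $0<\Le\le1$, then $\bU$ is stable with asymptotic phase for every $m>0$.
\item[(ii)] If $\Le>1$, then $\bU$ is stable with asymptotic phase for $0<m<m^c(\ep)$, and unstable for $m>m^c(\ep)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm-L}, Proposition \ref{prop-roots} and (S). In the stable cases, \eqref{stefan} shows that $\dot g-V$ decays exponentially.
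\end{proof}

\begin{remark}
By Proposition \ref{prop-curve}, $m^c$ attains a minimum $m_*<6$ in $(0,1)$. For $m_*<m<6$, the wave is stable when $\Le$ is close to $1$, unstable for some larger values of $\Le$, and stable again when $\Le$ is large enough.
\end{remark}

\section{Hopf bifurcation}\label{sec-hopf}

In this section $\ep\in(0,1)$ is arbitrary and $m_0=m^c(\ep)$.

\subsection{Hopf bifurcation theorem}
\begin{theorem}\label{thm-hopf}
For every $\Le>1$, the conclusions of {\rm(H)} hold for \eqref{NL} at $(m^c,\omega^c)$. For small $\sigma\neq0$, the corresponding pulsating waves solve \eqref{model}, including the conditions at infinity. After translations and a change of the parameter $\sigma$, their interface is
\begin{equation}\label{norm}
g(t)=\overline V(\sigma)\,t+h(t),\qquad \langle h\rangle=0,\qquad \langle h\,e^{-i\widetilde\omega t}\rangle=\sigma/\overline V(\sigma),
\end{equation}
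where $h$ is $2\pi/\widetilde\omega$-periodic, $\overline V(0)=1$, and $\langle\cdot\rangle$ is the mean over a period.
\end{theorem}

\begin{proof}
\emph{Step 1.} By scaling, the critical eigenvalues for $m$ near $m^c$ are $V(m)^2\lambda(m)$ and its conjugate, where $\lambda(m)$ continues the root $i\omega^c$. At $m^c$, the derivative of their real part is $\Re\lambda'(m^c)>0$. So (H) applies, by Theorem \ref{thm-L} and Proposition \ref{prop-roots}.

By \eqref{stefan}, $\dot g$ is periodic; let $\overline V$ be its mean. Since $\Gamma\pmb y\ne0$, the first Fourier coefficient of $\overline Vh$ has the form $\sigma C(\sigma)$, with $C$ smooth and $C(0)\neq0$. A time shift makes $C$ positive, and we take $\sigma C(\sigma)$ as the new parameter.

\emph{Step 2.} We check that the reaction zone is exactly $\{x<g(t)\}$. The periodic function $f=e^{\eta\xi}\Phi$ solves
\[
f_t=\ep f''+(\dot g-2\ep\eta)f'-\big(\eta(\dot g-\ep\eta)+A\chi\big)f ,
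\]
and $\liminf f\ge0$ as $|\xi|\to\infty$, uniformly in $t$. For small $\sigma$ the zero-order coefficient is negative, so $f$ has no negative minimum. Hence $\Phi\ge0$. The same argument then applies to $e^{\eta\xi}(\Theta-\Theta_i)$ on $\xi\le0$, and to $e^{\eta\xi}(\Theta_i-\Theta)$ on $\xi\ge0$. By the strong maximum principle, $\Theta>\Theta_i$ for $\xi<0$ and $\Theta<\Theta_i$ for $\xi>0$.

The limit at $+\infty$ is ensured by the weight. For large negative $z=x-\overline Vt$, the equations in the variables $(t,z)$ have constant coefficients, and we expand in Fourier series in $t$. Up to scaling, the weight allows only the exponentials $e^{bz}$ and $e^{kz}$, with $\lambda$ an integer multiple of the basic imaginary frequency. All of them decay, except for the constant mode of $\Theta$. So $(\Theta,\Phi)$ tends to a constant $(\Theta_-,0)$ as $z\to-\infty$. Since $\langle\Theta_z+\ep\Phi_z+\overline V(\Theta+\Phi)\rangle$ does not depend on $z$, we get $\Theta_-=1$.
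\end{proof}

\subsection{Expansion of the bifurcated branch}
Given $m$ and a frequency $\omega$, a subscript $n\in\mathbb Z$ on $R$, $B$ or a quantity in \eqref{notation} means evaluation at $\lambda_n=in\omega$. Thus the index $-n$ gives the complex conjugate. Set
\[
d_n=b_n-a_n,\qquad \gamma_n=k_n+c_n-a_n=d_n+p_n-M,\qquad \zeta=\frac{a_1-k_1}{a_1+p_1},
\]
\[
K=\frac{R_2}{1-R_2}=\frac{M(a_2+p_2)}{q_2(k_2+c_2)-M(a_2-k_2)},
\]
and define $N$ by
\begin{equation}\label{N}
\begin{aligned}
2N={}&K(\gamma_2-2\gamma_1)(\gamma_1-\gamma_{-1}-\gamma_2)+(c_2d_2-3c_1d_1-c_{-1}d_{-1})\\
&+\gamma_1(k_{-1}-k_1-2k_2)+2p_1\gamma_{-1}+q_2\gamma_2-(\gamma_1-\gamma_2)^2-\gamma_1\gamma_{-1}.
\end{aligned}
\end{equation}
At $(m^c,\omega^c)$ we have $R_2\ne1$, by Proposition \ref{prop-roots}(ii).

\begin{theorem}\label{thm-mu}
For every $\Le>1$, with the normalization \eqref{norm},
\[
\widetilde m(\sigma)=m^c+\mu(\ep)\sigma^2+O(\sigma^3),\qquad
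\frac{\overline V(\sigma)}{V(\widetilde m(\sigma))}=1-\frac{s_0M\Re\gamma_1}{1+\ep m}\,\sigma^2+O(\sigma^3),
\]
where
\begin{equation}\label{mu}
\frac{\mu(\ep)}M=\frac{\Im(N\overline P/\zeta)}{\Im(P\overline Q)}-2m\Re\gamma_1 .
\end{equation}
The coefficients are evaluated at $m=m^c$, $\omega=\omega^c$, $\lambda=i\omega^c$. Moreover, $\Re\gamma_1>0$.
\end{theorem}

\begin{proof}
The branch is smooth, so its Taylor series in $\sigma$ satisfies the equations. All series below are formal power series in $\sigma$, and no convergence is needed.

\emph{Step 1: form of the series.} In the variable $\tau=\widetilde\omega t$, let $\bu^{(j)}$ be the $j$-th Taylor coefficient of $\widetilde\bu$. Then $(\omega^c\partial_\tau-L)\bu^{(j)}$ is a sum of multilinear expressions in earlier coefficients, whose orders add up to at most $j$. Since $in\omega^c$ is in the resolvent set for $|n|\ge2$, induction shows that $\bu^{(j)}$ is a trigonometric polynomial of degree at most $j$. The same then holds for $h$.

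On each half-line, the Fourier coefficients of $\bu^{(j)}$ solve linear differential equations with constant coefficients. By induction again, they are exponential polynomials in $\xi$. Because of the weight, their exponents have real part greater than $-\eta$ for $\xi<0$, and less than $-\eta$ for $\xi>0$.

Now rescale $(t,x)$ so that the mean speed is $1$. The frequency becomes $\omega=\widetilde\omega/\overline V^2$, and the rate constant becomes $A/\overline V^2=:\widehat m+\ep\widehat m^2$. \emph{Until the end of Step 3 we write $m$, $M$, $A$ for $\widehat m$, $1+\widehat m$, $\widehat m+\ep\widehat m^2$, while $\Theta_i=\widetilde m/(1+\widetilde m)$.} All these quantities depend on $\sigma$. By \eqref{norm},
\[
h=\sigma(e^{i\omega t}+e^{-i\omega t})+\sigma^2(h_2e^{2i\omega t}+\overline{h_2}e^{-2i\omega t})+O(\sigma^3),
\]
and the remainder contains no harmonics of order $0$ or $\pm1$.

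On each side, substitute $\xi=z-h(t)$ and expand again in $\sigma$. We obtain series $\Theta^\pm(t,z)$, $\Phi^\pm(t,z)$ which solve the constant-coefficient equations in the frame $z=x-t$, and satisfy the interface conditions at $z=h(t)$. Solving mode by mode, with the above restriction on the exponents, we find
\begin{align*}
\Theta^+&=\frac mM\sum_j\alpha_je^{\lambda_jt-p_jz},&
\Theta^-&=\sum_j\Big(\alpha^-_je^{k_jz}-\frac{m\beta_je^{b_jz}}{b_j^2+b_j-\lambda_j}\Big)e^{\lambda_jt},\\
\Phi^+&=1+\sum_j\beta^+_je^{\lambda_jt-(\Le+a_j)z},&
\Phi^-&=\frac mA\sum_j\beta_je^{\lambda_jt+b_jz}.
\end{align*}
Here $b_j^2+b_j-\lambda_j=A+\delta b_j^2\ne0$, because $\Re b_j>0$.

\emph{Step 2: the interface conditions.} We test them against exponential solutions of the adjoint equation, a device used for water waves in \cite{AFM}. Let $D\in\{1,\ep\}$, let $D\nu^2-\nu=\lambda_n$, and put
\[
J[f]=\Big\langle\big(Df_z+(1-D\nu+\dot h)f\big)e^{\nu z-\lambda_nt}\Big|_{z=h(t)}\Big\rangle,\qquad
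I_n(x)=\frac1x\big\langle e^{xh-\lambda_nt}\big\rangle .
\]
For $n\ne0$, the coefficients of $I_n$ are polynomials in $x$. Integration by parts in $t$ gives
\[
J[e^{\lambda_jt+xz}]=(Dx^2+x-\lambda_j)\,I_{n-j}(x+\nu),
\]
except when $j=n$ and $x=-\nu$, in which case the value is $1-2D\nu$.

We have $J[\Phi^-]=J[\Phi^+]$ for $(D,\nu)=(\ep,-a_n)$, and $J[\Theta^-]=J[\Theta^+]$ for $(D,\nu)=(1,p_n)$. With the notation $S_n(\nu)=\sum_j\beta_jI_{n-j}(b_j+\nu)$, these identities read
\begin{equation}\label{sys1}
mS_n(-a_n)=\delta_{n0},\qquad q_n\alpha_n=MS_n(p_n),
\end{equation}
where $\delta_{n0}$ is the Kronecker symbol. The condition $\Theta^+(t,h(t))=\Theta_i$ reads
\begin{equation}\label{sys2}
-\sum_j\alpha_jp_jI_{n-j}(-p_j)=\frac{M\Theta_i}m\,\delta_{n0}.
\end{equation}

\emph{Step 3: expansion to third order.} We have $I_n=O(\sigma^3)$ for $|n|\ge3$, and
\begin{gather*}
I_0=\frac1x+\sigma^2x+O(\sigma^3),\qquad I_2=\sigma^2\Big(h_2+\frac x2\Big)+O(\sigma^3),\\
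I_1=\sigma+\sigma^3\Big(xh_2+\frac{x^2}2\Big)+O(\sigma^4).
\end{gather*}
For $I_{-1}$ and $I_{-2}$, replace $h_2$ by $\overline{h_2}$. Since $d_n\neq0$, equations \eqref{sys1} give $\alpha_n,\beta_n=O(\sigma^3)$ for $|n|\ge3$ and, up to $O(\sigma^3)$,
\begin{align*}
\beta_0&=1+\sigma^2\hat\beta_0,&\beta_1&=-\sigma d_1,&\beta_2&=\sigma^2\hat\beta_2,\\
\alpha_0&=1+\sigma^2\hat\alpha_0,&\alpha_1&=\sigma R_1,&\alpha_2&=\sigma^2\hat\alpha_2 .
\end{align*}
Equation \eqref{sys2} with $n=1$ then shows that $R_1=1+O(\sigma^2)$. Next,
\begin{align*}
S_0(\nu)&=\frac{\beta_0}{m+\nu}+\sigma^2(m+\nu-d_1-d_{-1})+O(\sigma^3),\\
S_2(\nu)&=\frac{\beta_2}{b_2+\nu}+\sigma^2\Big(h_2+\frac{m+\nu}2-d_1\Big)+O(\sigma^3),\\
S_1(\nu)&=\frac{\beta_1}{b_1+\nu}+\sigma+\sigma^3T(\nu)+O(\sigma^4),
\end{align*}
where
\[
T(\nu)=\hat\beta_0+\hat\beta_2+(m+\nu)h_2+\frac{(m+\nu)^2}2-d_1(b_1+\nu)-d_{-1}\Big(h_2+\frac{b_{-1}+\nu}2\Big).
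\]
The relations below for $h_2$ and the hatted coefficients hold up to $O(\sigma)$. For $n=0$ and $n=2$, equations \eqref{sys1} give
\begin{equation}\label{second}
\begin{aligned}
\hat\beta_0&=m(d_1+d_{-1}-m),&\qquad \hat\beta_2&=-d_2\Big(h_2+\frac{m-a_2}2-d_1\Big),\\
\hat\alpha_0&=2m+1-d_1-d_{-1},& \hat\alpha_2&=R_2\Big(h_2+\frac{m+d_2+p_2}2-d_1\Big).
\end{aligned}
\end{equation}
For $n=0$, equation \eqref{sys2} gives
\begin{equation}\label{mean}
\frac{M\Theta_i}m=1+\sigma^2(\hat\alpha_0+1-p_1-p_{-1})+O(\sigma^3)=1-2\sigma^2\Re\gamma_1+O(\sigma^3).
\end{equation}
For $n=2$, it gives the first of the relations
\begin{equation}\label{h2}
h_2=\hat\alpha_2+\tfrac12-p_1,\qquad \hat\alpha_2=\tfrac12K(\gamma_2-2\gamma_1),
\end{equation}
and the second follows from \eqref{second}. For $n=1$, eliminating $\beta_1$ from \eqref{sys1} yields $\alpha_1=\sigma R_1(1+\sigma^2\Upsilon)+O(\sigma^4)$, with
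\begin{align*}
\Upsilon&=T(-a_1)+(b_1+p_1)\frac{T(p_1)-T(-a_1)}{p_1+a_1}\\
&=T(-a_1)+(b_1+p_1)\Big(h_2+m+\frac{p_1-a_1}2-d_1-\frac{d_{-1}}2\Big).
\end{align*}
We insert this in \eqref{sys2} with $n=1$, where only $j=-1,0,1,2$ contribute to order $\sigma^3$. After division by $\sigma$,
\begin{equation}\label{third}
R_1-1+\sigma^2\Big[\Upsilon+p_1^2-\hat\alpha_0+h_2-\frac12-p_2\hat\alpha_2-p_{-1}h_2+\frac{p_{-1}^2}2\Big]=O(\sigma^3).
\end{equation}
By \eqref{second} and \eqref{h2}, the bracket equals $N$; see Appendix \ref{app-A}.

\emph{Step 4: conclusion.} By \eqref{R-1}, $1/R_1-1=\zeta\,(G/(\delta M)-1)$. Since $P$ and $Q$ are independent over $\R$, \eqref{third} shows first that $\omega-\omega^c$ and $\widehat m-m^c$ are $O(\sigma^2)$. It then gives
\[
\frac{\omega-\omega^c}{2\omega^c}\,P-\frac{\widehat m-m^c}M\,Q=\sigma^2\frac N\zeta+O(\sigma^3),
\]
with coefficients now evaluated at the critical point. Multiply by $\overline P$ and take imaginary parts. Using also \eqref{mean}, we obtain
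\[
\widehat m-m^c=\sigma^2M\frac{\Im(N\overline P/\zeta)}{\Im(P\overline Q)}+O(\sigma^3),\qquad
\widetilde m-\widehat m=-2\sigma^2mM\Re\gamma_1+O(\sigma^3).
\]
This proves \eqref{mu}. The expansion of the speed follows from $\overline V^2/V(\widetilde m)^2=(\widetilde m+\ep\widetilde m^2)/(\widehat m+\ep\widehat m^2)$.

Finally, at $\lambda=i\omega^c$ we have $M(a-k)=qk(1+v)$. By \eqref{args}, $\arg(qk)=\pi/2+\theta-\arg p$ lies in $(\pi/2,3\pi/4)$, and $\arg(1+v)$ lies in $(0,\pi/4)$. Hence $\Re(a-k)<0$, and $\Re\gamma_1=\Re c-\Re(a-k)>0$.
\end{proof}

\subsection{Direction of the bifurcation}
\begin{theorem}\label{thm-dir}
The function $\mu$ has at least one zero and only finitely many zeros in $(0,1)$. It is negative near $\ep=0$ and positive near $\ep=1$. For small $\sigma\neq0$ the following properties hold.
\begin{enumerate}
\item[(i)] If $\mu(\ep)<0$, in particular for all large $\Le$, then $\widetilde m(\sigma)<m^c$ and the pulsating wave is unstable.
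\item[(ii)] If $\mu(\ep)>0$, in particular for all $\Le>1$ close to $1$, then $\widetilde m(\sigma)>m^c$ and the pulsating wave is orbitally asymptotically stable.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that $\mu/M$ extends analytically to a neighborhood of $[0,1]$. By Proposition \ref{prop-curve} it is analytic in $(0,1)$. It is also analytic at $\ep=0$, where $Q=1$, $\Im P>0$, and neither $\zeta$ nor the denominator of $K$ vanishes (Appendix \ref{app-B}).

At $\ep=1$, the functions $1/M=\delta/\ell$, $\rho$ and $M\rho$ are analytic, by \eqref{rho}. Their values there are $0$, $0$ and $1/2$. Hence $P$, $Q$ and
\[
Mc_n=\frac{2M\rho\,\lambda_n}{1+\sqrt{1+4\ep\rho^2\lambda_n}},\qquad M(a_n-k_n)=\frac{\ell k_n^2}{B_n}
\]
are analytic. So are $M\gamma_n$, $M\zeta$ and $K/M$, the denominator of $K$ being again nonzero (Appendix \ref{app-B}). Now $d_n=m+c_n-a_n$, $c_n=\rho(\lambda_n-\ep c_n^2)$ and $\lambda_2-3\lambda_1-\lambda_{-1}=0$. Therefore
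\[
Mm\,(c_2-3c_1-c_{-1})=-\ep\rho\,Mm\,(c_2^2-3c_1^2-c_{-1}^2)
\]
is analytic and vanishes at $\ep=1$. It follows that $MN$ is analytic. Since $M\zeta=k_1\ne0$, $Q=1$ and $\Im P>0$ at $\ep=1$, the function $\mu/M$ is analytic there.

The endpoint values are explicit algebraic numbers. By Appendix \ref{app-B},
\[
-6.6<\frac\mu M\Big|_{\ep=0}<-6.5,\qquad 0.15<\frac\mu M\Big|_{\ep=1}<0.16 .
\]
This proves the assertions on the sign and the zeros of $\mu$. Properties (i) and (ii) follow from Theorem \ref{thm-mu} and (E).
\end{proof}

\begin{remark}\label{rem-open}
An approximate evaluation of \eqref{mu}, without error control, gives $\mu/M\approx0.23$, $0.10$ and $-0.35$ for $\Le=2$, $5$ and $10$. This suggests that $\mu$ has a single zero, between $\Le=5$ and $\Le=10$. We have not proved this, and these three values are used nowhere else.
\end{remark}

\appendix
\section{Reduction of the cubic coefficient}\label{app-A}

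By \eqref{second}, the bracket in \eqref{third} is
\begin{align*}
&m(d_1+d_{-1}-m)-d_2\Big(h_2+\frac{m-a_2}2-d_1\Big)+(M+\gamma_1-\gamma_{-1})h_2-p_2\hat\alpha_2\\
&\quad+\frac{(m-a_1)^2}2-d_1^2-\frac{d_{-1}(b_{-1}-a_1)}2+(b_1+p_1)\Big(m+\frac{p_1-a_1}2-d_1-\frac{d_{-1}}2\Big)\\
&\quad+p_1^2+\frac{p_{-1}^2}2+d_1+d_{-1}-2m-\frac32 .
\end{align*}
Substitute $h_2=\hat\alpha_2-k_1-\frac12$. The coefficient of $\hat\alpha_2$ is $\gamma_1-\gamma_{-1}-\gamma_2$. By \eqref{h2}, this accounts for the term of \eqref{N} containing $K$.

Call the rest $N_0$, and write $d_n=m+e_n$ with $e_n=c_n-a_n$. The terms in $m^2$ cancel, and
\begin{align*}
2N_0={}&m(c_2-3c_1-c_{-1})+(k_1+k_{-1})^2+3(k_1+k_{-1})-e_1(3k_1+3a_1+4e_1)\\
&+e_{-1}(2+k_1-c_{-1}-e_1)+e_2(1+2k_1+2e_1+a_2).
\end{align*}
Now put $e_n=\gamma_n-k_n$ and $a_n=c_n-e_n$. By \eqref{char}, $k_2^2+k_2=3(k_1^2+k_1)+k_{-1}^2+k_{-1}$, so the terms containing only the $k_n$ cancel. What is left is
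\[
2N_0=c_2d_2-3c_1d_1-c_{-1}d_{-1}+\gamma_1(k_{-1}-k_1-2k_2)+2p_1\gamma_{-1}+q_2\gamma_2-(\gamma_1-\gamma_2)^2-\gamma_1\gamma_{-1},
\]
in agreement with \eqref{N}.

\section{The values of $\mu/M$ at the endpoints}\label{app-B}

All numbers below come from the exact data \eqref{end0} and \eqref{end1} by arithmetic operations and square roots. They are displayed to four decimals. At both endpoints $Q=1$, so
\begin{equation}\label{mu-end}
\frac\mu M=-\Re\frac N\zeta+\frac{\Re P}{\Im P}\,\Im\frac N\zeta-2m\Re\gamma_1 .
\end{equation}

\subsection*{The case $\ep=0$}
Here $m=d_n=6$, $a_n=c_n=\lambda_n$, $\gamma_n=k_n$, $k_1=e^{i\pi/3}$, $\zeta=k_1/3$ and $q_2^2=1+8\sqrt3\,i$. The first formula for $N_0$ in Appendix \ref{app-A} gives $2N_0=4$. Further,
\begin{align*}
k_2&\approx0.8644+1.2695i,& q_2(k_2+c_2)-M(a_2-k_2)&\approx-3.6088-0.2509i,\\
K&\approx-4.2343-8.8873i,& (\gamma_2-2\gamma_1)(\gamma_1-\gamma_{-1}-\gamma_2)&\approx0.3312+0.3371i,\\
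N&\approx2.7968-2.1855i,& N/\zeta&\approx-1.4828-10.5446i .
\end{align*}
Since $\Re P/\Im P=1/(3\sqrt3)$, formula \eqref{mu-end} gives
\[
\mu/M\approx1.4828-2.0293-6\approx-6.547 .
\]

\subsection*{The case $\ep=1$}
Here $a_n=k_n$, $B_n=q_n$, $Mc_n=\lambda_n/2$ and $M\zeta=k_1$. Put $\tilde\gamma_n=M\gamma_n=\lambda_n/2-\ell k_n^2/q_n$. In particular $\tilde\gamma_1=k_1-3\lambda_1/2$, so that $m\Re\gamma_1$ takes the value $\Re k_1$. We have $\lambda_1\approx0.6356i$ and
\begin{align*}
k_1&\approx0.1830+0.4653i,& k_2&\approx0.3791+0.7230i,\\
\tilde\gamma_1&\approx0.1830-0.4881i,& \tilde\gamma_2&\approx-0.1331-0.9586i,\\
q_2k_2-\ell k_2^2/q_2&\approx-0.5122+0.2252i,& K/M&\approx-1.8362-3.6308i .
\end{align*}
The last two terms of \eqref{N} do not contribute to $2MN$. The other five contribute
\begin{align*}
(K/M)(\tilde\gamma_2-2\tilde\gamma_1)(\tilde\gamma_1-\tilde\gamma_{-1}-\tilde\gamma_2)&\approx\phantom{-}0.1619+0.2196i,\\
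-\tfrac12\lambda_1(2k_2-3k_1+k_{-1})&\approx-0.1319-0.1246i,\\
\tilde\gamma_1(k_{-1}-k_1-2k_2)&\approx-1.2989-0.0649i,\\
2p_1\tilde\gamma_{-1}&\approx-0.0212+1.3252i,\\
q_2\tilde\gamma_2&\approx\phantom{-}1.1522-1.8778i .
\end{align*}
Hence $2MN\approx-0.1379-0.5226i$ and $N/\zeta\approx-0.5368-0.0629i$. Since $P\approx0.2321+1.0219i$, formula \eqref{mu-end} gives
\[
\mu/M\approx0.5368-0.0143-0.3660\approx0.156 .
\]

\end{document}
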